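# Hyperbolicity of renormalization for $C^r$ area-preserving mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckmann, Koch and Wittwer proved that period doubling is universal for real analytic reversible area-preserving maps. We prove that it is universal for maps of finite smoothness, and we determine how much smoothness the hyperbolic picture requires. There is a number $r_*$, with $2.009<r_*<2.75$, such that for every $r>r_*$ the local stable set of the renormalization fixed point in the space of $C^r$ maps is a $C^1$ submanifold of codimension one. Renormalization converges exponentially along it, and the renormalizations of every transversal family converge to one universal family, with parameter scaling $\delta=8.721\ldots$. For $r\ge4$ the invariant Cantor sets are $C^{1+\beta}$ rigid. For $r<r_*$ the hyperbolic picture fails. In particular it holds in $C^3$, while in $C^{2+\alpha}$ with small $\alpha$ the multipliers of the periodic orbits of period $2^n$ can be prescribed independently of one another.

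**Table of Contents**

1. Introduction
2. Preliminaries and statements of results
3. Extending the invariant splitting
4. The local stable manifold theorem
5. The renormalization operator is robust
6. One-parameter families and rigidity
7. Below the threshold
8. A short list of symbols

## 1. Introduction

Soon after the discovery of universality for unimodal maps, cascades of period doublings were found in families of area-preserving maps. The successive bifurcation values again accumulate geometrically, but with ratio $8.721\ldots$ instead of $4.669\ldots$. The phase space now scales by two different factors. Collet, Eckmann and Koch [CEK] and Greene, MacKay, Vivaldi and Feigenbaum [GMVF] attributed these numbers to a hyperbolic fixed point of a renormalization operator.

In 1984, Eckmann, Koch and Wittwer [EKW] gave a computer-assisted proof that this fixed point exists and is hyperbolic, in a Banach space of analytic reversible maps. Gaidashev and Johnson [GJ1], [GJ2], [GJ3] later studied its dynamics and its spectrum. With Martens [GJM], they proved that the invariant Cantor sets of the maps in its local stable manifold are rigid. All of these results concern analytic maps, and they leave open the following question.

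**Smooth universality problem.** *Does the conservative period-doubling picture hold for maps of finite smoothness? If so, how many derivatives does it require?*

The obstacle is that renormalization is not a differentiable operator on $C^r$ maps. In dimension one, Davie [Da] overcame it for the Feigenbaum fixed point, in $C^{2+\alpha}$ for every $\alpha>0$. De Faria, de Melo and Pinto [FMP] did so for all limit sets of bounded type, starting from Lyubich's theorem [Ly]. Chandramouli, Martens, de Melo and Tresser [CMMT] showed that the one-dimensional picture breaks down in $C^2$. Smooth dissipative maps in higher dimensions were treated by Catsigeras and Enrich [CE], but their fixed point is the one-dimensional one. We know of no earlier result for smooth conservative maps.

We use the central idea of [Da] and [FMP]. The formal derivative of renormalization is a sum of composition operators, and its action on the highest derivative of a function is controlled by a sum over the pieces of the invariant Cantor set. When this sum is small, the analytic splitting extends to smooth functions. The stable manifold is then built directly. Its differentiability is proved in a weaker norm, in which the stable directions may grow but are still dominated by the unstable one.

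In [FMP] the necessary estimates come from the real bounds, which have no counterpart here. We use the variational principle instead. It gives an exact transformation law for the third derivative of the generating function, so the nonlinear operator loses no smoothness. A convexity argument then shows that domination in the weaker norm holds whenever contraction holds in the stronger one. This is why we reach the exact threshold. Unlike in dimension one, the threshold is strictly greater than two.

Our results are local, and they keep the reversibility assumption of [EKW]. We do not decide the case $r=r_*$. We make no new machine computations, but we rely on the published computer-assisted results stated in §2.2.

## 2. Preliminaries and statements of results

### 2.1. Generating functions

Let $S(x,y)=S(y,x)$ be a $C^{r+1}$ function satisfying the twist condition $\partial_1\partial_2S\neq0$. The rule
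$$F_S:\ (x,-\partial_1S(x,y))\longmapsto (y,\partial_2S(x,y))$$
defines a $C^r$ area-preserving map, which is reversed by $(x,u)\mapsto(x,-u)$. Locally, every exact reversible twist map arises in this way. We use $(x,y)$ as coordinates on phase space. Orbits are then the sequences $(x_j,x_{j+1})$ for which $\sum S(x_j,x_{j+1})$ is stationary.

Put $\Lambda(x,u)=(\lambda x,\mu u)$ and $c=1/(\lambda\mu)$. The map $\Lambda^{-1}F_S^2\Lambda$ is generated by
$$R_0S(x,y)=c\,\big[S(\lambda x,z)+S(z,\lambda y)\big],\tag{2.1}$$
where $z=z(x,y)$ is a nondegenerate critical point of the bracket.

### 2.2. The analytic fixed point

Let $\mathbb D=\{\zeta\in\mathbb C:|\zeta-\frac12|<1.6\}$. The following theorem is stated in [EKW] in terms of $\partial_2S$.

**Theorem 2.1** ([EKW]). *There are constants with $0.24887<-\lambda<0.24888$ and $0.061107<\mu<0.061113$, and symmetric holomorphic functions $S_*$ and $z_*$ on $\mathbb D^2$, real on real points, with the following properties.*

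1. *The image of $z_*$ is relatively compact in $\mathbb D$, and $z_*(0,1)=1$. The point $z_*(x,y)$ is a nondegenerate critical point in (2.1), and $R_0S_*=S_*$.*
2. *Modulo additive constants and rescalings of $x$ and of $S$, the operator $R_0$ is analytic near $S_*$ in a Banach space of symmetric holomorphic functions on $\mathbb D^2$ that contains the symmetric polynomials. Its derivative at $S_*$ is compact.*
3. *This derivative has exactly two eigenvalues of modulus at least one, both simple. They are $\delta=8.721\ldots$ and $1/\lambda$, the latter coming from translations of $x$.*

Define
$$g_0(x,y)=(\lambda x,z_*(x,y)),\qquad g_1(x,y)=(z_*(x,y),\lambda y).$$
In phase space these are the maps $\Lambda$ and $F_{S_*}\circ\Lambda$. For a binary word $\omega$ of length $|\omega|=n$, put $g_\omega=g_{\omega_1}\circ\cdots\circ g_{\omega_n}$. Both $g_i$ send $\mathbb D^2$ into a compact subset of itself, so they are uniform contractions of its Kobayashi metric. Let $K\subset\mathbb R^2$ be their limit set.

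**Theorem 2.2.**

1. ([GJ2], [GJM]) *The twist condition holds on $K$, and $\|Dg_\omega(p)\|\le C\,(0.272)^{|\omega|}$ for all $p\in K$ and all $\omega$.*
2. ([GJ1]) *The map $F_{S_*}$ has a hyperbolic fixed point $(x,y)=(a,a)$, with $0.57<a<0.58$.*
3. ([GJ3]) *Apart from $\delta$, $1/\lambda$ and the eigenvalue $\lambda$ that comes from quadratic changes of $x$, the spectrum in Theorem 2.1 lies in the disk $|\zeta|<\vartheta_0:=0.126$.*

The value of $\vartheta_0$ matters only for rigidity. Elsewhere the bound $\vartheta_0<1$ given by Theorem 2.1 suffices.

### 2.3. The Banach spaces $\mathbb B^s$

The Poincaré distance between real points of $\mathbb D$ is $|h(x)-h(x')|$, where $h(x)=\operatorname{artanh}((x-\frac12)/1.6)$. Let $I_0$ and $I_1$ be the real balls of radius $0.26$ about $0$ and $1$. Thus
$$I_0=[-0.3401\ldots,\,0.3988\ldots],\qquad I_1=[0.6011\ldots,\,1.3401\ldots].$$
Put $Q=(I_0\times I_1)\cup(I_1\times I_0)$ and $\rho=0.2721$.

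**Lemma 2.3.** *The maps $g_0$ and $g_1$ send $Q$ into the interiors of $I_0\times I_1$ and $I_1\times I_0$, respectively. On $Q$ the functions $\partial_1\partial_2S_*$, $\partial_1z_*$ and $\partial_2z_*$ do not vanish, and*
$$\|Dg_\omega\|\le C\rho^{|\omega|},\qquad \|(Dg_\omega)^{-1}\|\le C(\rho|c|)^{|\omega|}.\tag{2.2}$$

*Proof.* We have $\lambda(I_0\cup I_1)\subset[-0.334,\,0.085]\subset\operatorname{int}I_0$. Since $z_*(0,1)=z_*(1,0)=1$, the Schwarz lemma gives $z_*(Q)\subset\operatorname{int}I_1$.

Write $b=\partial_1\partial_2S_*$, and let $d\ne0$ be the second $z$-derivative of the bracket in (2.1). Differentiating the critical point equation and the fixed point equation gives
$$\partial_1z_*=-\lambda\frac{b\circ g_0}{d},\qquad \partial_2z_*=-\lambda\frac{b\circ g_1}{d},\qquad b=-\frac\lambda\mu\,\frac{(b\circ g_0)(b\circ g_1)}{d}.$$
If $b(p)=0$, then $b(g_\omega p)=0$ for some word of each length. Hence $b$ would vanish somewhere on $K$, contrary to Theorem 2.2. So $b$, $\partial_1z_*$ and $\partial_2z_*$ have no zeros on $Q$.

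For a suitable $n_0$, all words of length $n_0$ satisfy $\|Dg_\omega\|<\rho^{n_0}$ on a neighborhood of $K$. All long words map $Q$ into this neighborhood, which gives the first bound. The formulas above also give $\det Dg_\omega=c^{-|\omega|}\,b/(b\circ g_\omega)$, and the second bound follows. $\square$

For real $s\ge0$, let $\mathbb B^s$ be the space of symmetric $C^s$ functions on $Q$, with norm $\|\cdot\|_s$. Maps of class $C^r$ correspond to $s=r+1$.

### 2.4. The renormalization operator

If $S\in\mathbb B^2$ is close to $S_*$, then (2.1) defines $R_0S$ on a fixed neighborhood of $Q$, with $z$ close to $z_*$. We remove the trivial directions by the changes
$$(\gamma S)(x,y)=\gamma_0+\gamma_1S(f(x),f(y)),$$
where $f$ is a Möbius map and $\gamma=(\gamma_0,\gamma_1,f)$ is close to the identity. They conjugate $F_S$ to $F_{\gamma S}$. The tangent space to the orbit of $S$ is
$$V(S)=\operatorname{span}\{1,\ S,\ x^j\partial_1S+y^j\partial_2S\ :\ j=0,1,2\}.$$
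The space $V=V(S_*)$ has dimension five and consists of analytic functions. We may therefore choose five points of $(0.2,0.39)\times\operatorname{int}I_1$ such that evaluation at these points, denoted by $\ell$, is an isomorphism $V\to\mathbb R^5$.

For $X$ close to $S_*$, let $N(X)=\gamma X$, where $\gamma$ is the unique change near the identity with $\ell(\gamma X)=\ell(S_*)$. The *renormalization operator* is
$$R=N\circ R_0.$$
Formula (2.1) shows that $R_0(\gamma S)=\gamma'R_0S$, where $f'(x)=\lambda^{-1}f(\lambda x)$. Hence $R^m=N\circ R_0^m$ near $S_*$.

Because $z$ is a critical point, the formal derivatives of $R_0$ and $R$ at $S_*$ are
$$L_0v=c\,(v\circ g_0+v\circ g_1),\qquad L=\Pi L_0.$$
Here $\Pi$ is the projection onto $\ker\ell$ along $V$. Since $L_0V\subset V$, we have $L^n=\Pi L_0^n$.

By Theorems 2.1 and 2.2 there is an analytic function $e\neq0$ with $Le=\delta e$, such that every symmetric polynomial $P$ satisfies
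$$\|L^nP-\delta^n\sigma(P)e\|_s=O(\vartheta_0^n)\tag{2.3}$$
for some number $\sigma(P)$ and all $s$. The eigenvalue $\delta$ is simple and dominant, so the analytic operator has an invariant curve on which it acts as multiplication by $\delta$. Applying $N$ to this curve gives the *universal family* $U$. It is an analytic curve of analytic functions, with
$$U(\tau)=S_*+\tau e+O(\tau^2),\qquad RU(\tau)=U(\delta\tau).$$

### 2.5. Hyperbolicity of renormalization

Define
$$Z_n(s)=|c|^n\sup_{p\in Q}\sum_{|\omega|=n}\|Dg_\omega(p)\|^s,\qquad \kappa(s)=\lim_{n\to\infty}Z_n(s)^{1/n}.$$
The limit exists by submultiplicativity. Lemma 3.1 below shows that there is a unique $s_*=r_*+1$ with $\kappa(s_*)=1$, and that
$$2.009<r_0:=\frac{\log\mu}{\log|\lambda|}\le r_*<2.75.$$

**Theorem 2.4** (Hyperbolic picture in $C^r$). *Let $r>r_*$ and $s=r+1$, and let $\max\{\vartheta_0,\kappa(s)\}<\vartheta<1$. There are a neighborhood $\mathcal U$ of $S_*$ in $\mathbb B^s$ and a codimension one $C^1$ submanifold $W\subset\mathcal U$ through $S_*$ with the following properties.*

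1. *Every $S\in W$ is infinitely renormalizable, and $\|R^nS-S_*\|_s\le C\vartheta^n\|S-S_*\|_s$ for all $n$.*
2. *Every $S\in\mathcal U\setminus W$ has a renormalization outside $\mathcal U$.*

**Theorem 2.5** (Universality). *Let $t\mapsto S_t$ be a $C^1$ curve in $\mathbb B^s$ that crosses $W$ transversally at $t=0$. There are $\Gamma\ne0$ and $\tau_0>0$ such that*
$$R^nS_{\delta^{-n}\tau}\longrightarrow U(\Gamma\tau)$$
*in $\mathbb B^{s'}$ for every $s'<s$, uniformly for $|\tau|\le\tau_0$.*

The scaling law follows. Let $\Phi$ be a real function of $S$ that is continuous in the $C^2$ topology. Suppose that $\Phi\circ U$ changes sign at an isolated zero $\tau_1$, with $0<|\tau_1|<|\Gamma|\tau_0$. Then there are parameters $t_n$ with $\Phi(R^nS_{t_n})=0$ and $\delta^nt_n\to\tau_1/\Gamma$. Consequently
$$\frac{t_n-t_{n-1}}{t_{n+1}-t_n}\longrightarrow\delta .$$
Whether a particular bifurcation occurs along $U$ is a question about one analytic family, and we do not study it here.

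**Theorem 2.6** (Rigidity). *Let $r\ge4$ and take $\vartheta=0.2$. For every $S\in W$, the map $F_S$ has an invariant Cantor set $K_S$ on which it acts as the dyadic adding machine. The natural conjugacy $K\to K_S$ extends to a $C^{1+\beta}$ diffeomorphism between neighborhoods of these sets, for some $\beta>0$ independent of $S$.*

**Theorem 2.7** (Sharpness).

1. *Let $2<r<r_*$. There is no constant $C$ such that $\|R^nS-S_*\|_{r+1}\le C\|S-S_*\|_{r+1}$ for all $n$ and all $C^\infty$ functions $S$ near $S_*$ in the manifold $W\subset\mathbb B^4$.*
2. *Let $2\le r<r_0$. For small $\varepsilon>0$ there is an affine injection $\mathbf b\mapsto S_{\mathbf b}$ of $[-\varepsilon,\varepsilon]^{\mathbb N}$ into $\mathbb B^{r+1}$, with $\|S_{\mathbf b}-S_*\|_{r+1}\le C\sup|b_n|$, that conjugates the shift to $R$. For every $n\ge1$, the map $F_{S_{\mathbf b}}$ has an orbit of period $2^n$ with trace $c_0+c_1b_n$, where $c_0$ and $c_1\neq0$ are constants.*

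## 3. Extending the invariant splitting

In this section we extend (2.3) from polynomials to smooth functions. From now on, $C$ denotes constants that do not depend on the number $m$ of iterates under consideration, and $C_m$ denotes constants that may depend on it.

### 3.1. The growth function

**Lemma 3.1.** *The function $\kappa$ is log-convex, strictly decreasing and continuous on $(0,\infty)$, and*
$$|c|\,|\lambda|^s\le\kappa(s)\le2|c|\,\rho^s.$$
*Hence $r_0\le r_*<2.75$. Moreover, $\kappa(q)<5.1$ for every $q\ge s_*-1$.*

*Proof.* Each $Z_n$ is a supremum of log-convex functions, so $\kappa$ is log-convex and hence continuous. By (2.2) we have $\kappa(s+t)\le\rho^t\kappa(s)$ for $t>0$, and $\kappa(0)=2|c|<131.6$. The first component of $g_0^n$ is $\lambda^nx$, which gives the lower bound. The bounds on $r_*$ follow from $|c||\lambda|^{1+r_0}=1$ and $131.6\,\rho^{3.75}<1$. Finally, by convexity on $[0,s_*]$ and because $s_*>3$,
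$$\kappa(s_*-1)\le\kappa(0)^{1/s_*}<131.6^{1/3}<5.1.\qquad\square$$

The last inequality says that losing one derivative costs less than the expansion $\delta$.

### 3.2. Hölder norms and sums of compositions

Write $s=k+\alpha$, with $k$ an integer and $0\le\alpha<1$. For a tensor field $\xi$ on $Q$ and a small $\eta>0$, set
$$[\xi]_{\alpha,\eta}=\sup_{0<|p-p'|\le\eta}\frac{\|\xi(p)-\xi(p')\|}{|p-p'|^\alpha}.$$
Finite differences of order $k$ with step comparable to $\eta$ give
$$\|D^kv\|_0\le C\eta^\alpha[D^kv]_{\alpha,\eta}+C\eta^{-k}\|v\|_0.$$
Therefore
$$\|v\|_s\le C\,[D^kv]_{\alpha,\eta}+C(\eta)\|v\|_0,\tag{3.1}$$
where the first constant does not depend on $\eta$. A Lipschitz field contributes only $O(\eta^{1-\alpha})$ to $[\,\cdot\,]_{\alpha,\eta}$.

If $\xi$ is a field of $k$-linear forms, we write $G^*\xi=\xi(G)(DG,\dots,DG)$.

**Lemma 3.2.** *Fix $s$ and $m$. If $\eta$ is small enough, and the maps $G_\omega:Q\to Q$, $|\omega|=m$, are close enough to $g_\omega$ in $C^2$, then every $C^\alpha$ field $\xi$ of $k$-linear forms satisfies*
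$$\Big[c^m\sum_\omega G_\omega^*\xi\Big]_{\alpha,\eta}\le5\,Z_m(s)\,\|\xi\|_\alpha.$$

*Proof.* Let $|p-p'|\le\eta$. The norm of $G_\omega^*\xi(p)-G_\omega^*\xi(p')$ is at most
$$2\|\xi\|_\alpha\,|G_\omega p-G_\omega p'|^\alpha\,\|DG_\omega(p)\|^k+C_m\|\xi\|_0\,|p-p'|.$$
On the segment from $p$ to $p'$, the derivative $DG_\omega$ is as close as we wish to $Dg_\omega(p)$. After multiplication by $|c|^m$, the first terms therefore add up to at most $4Z_m(s)\|\xi\|_\alpha|p-p'|^\alpha$. The second terms are absorbed when $\eta$ is small. $\square$

Now let $s>2$. The field $D^kL^mv$ equals $c^m\sum g_\omega^*D^kv$ plus terms with Lipschitz constant at most $C_m\|v\|_s$. Hence, for small $\eta$,
$$[D^kL^mv]_{\alpha,\eta}\le CZ_m(s)\|v\|_s.\tag{3.2}$$
By (3.1),
$$\|L^mv\|_s\le CZ_m(s)\|v\|_s+C_m\|v\|_0.\tag{3.3}$$

### 3.3. The stable functional

The argument of this subsection is that of [Da] and [FMP, §4].

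**Proposition 3.3.** *Let $s>2$ and $\max\{\vartheta_0,\kappa(s)\}<\vartheta<\delta$. Then $\sigma$ extends to a bounded linear functional on $\mathbb B^s$, and*
$$\|L^nv-\delta^n\sigma(v)e\|_s\le C\vartheta^n\|v\|_s.$$
*The extensions for different values of $s$ agree, and $\sigma(e)=1$.*

*Proof.* Choose $\vartheta_1$ with $\max\{\vartheta_0,\kappa(s)\}<\vartheta_1<\vartheta$. By smoothing, the Weierstrass theorem and the Arzelà–Ascoli theorem, there is a constant $C'$ with the following property. For every $\varepsilon>0$, the unit ball of $\mathbb B^s$ has a finite $\varepsilon$-net, for the $C^0$ norm, consisting of symmetric polynomials of $C^s$ norm at most $C'$.

Choose $m$ large and then $\varepsilon$ small in (3.3). Every $v$ in the unit ball then satisfies
$$L^mv=L^mP_0+\vartheta_1^mv_1,$$
with $P_0$ in the net and $\|v_1\|_s\le1$. Repeating the step gives
$$L^{mn}v=\sum_{j<n}\vartheta_1^{mj}L^{m(n-j)}P_j+\vartheta_1^{mn}v_n,\qquad\|v_n\|_s\le1.$$
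Put $\sigma(v)=\sum_{j\ge0}(\vartheta_1/\delta)^{mj}\sigma(P_j)$. Applying (2.3) to the finitely many polynomials in the net, we obtain
$$\|L^{mn}v-\delta^{mn}\sigma(v)e\|_s=O\big((n+1)\vartheta_1^{mn}\big),$$
uniformly in $v$. The estimate for all iterates follows. In particular $\sigma(v)e=\lim\delta^{-n}L^nv$, which gives the remaining assertions. $\square$

## 4. The local stable manifold theorem

We now prove Theorem 2.4. Fix $s>s_*$, and choose two further exponents with
$$s_*-1<q'<q<\min\{s-1,3\}.$$
By Lemma 3.1, Proposition 3.3 applies to $q'$ and $q$ with rate $6<\delta$. By interpolation, with $\zeta=1-q'/q$,
$$|\sigma(v)|\le C\|v\|_0^\zeta\,\|v\|_q^{1-\zeta}.\tag{4.1}$$

### 4.1. Robustness

The next proposition collects what we need about the nonlinear operator. It plays the part of the robustness axioms of [FMP], and it is proved in §5.

**Proposition 4.1.** *For each $m\ge1$ there is a ball about $S_*$ in $\mathbb B^s$ on which $T=R^m$ is defined and satisfies $\|TS-S_*\|_s\le C_m\|S-S_*\|_s$. To any $S,S'$ in this ball there corresponds a linear operator $A=A(S,S')$, bounded by $C_m$ on $\mathbb B^0$ and on $\mathbb B^q$, such that*
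$$TS-TS'=A(S-S'),\qquad A(S_*,S_*)=L^m.$$
*Moreover:*

**B1.** $\|TS-S_*-L^m(S-S_*)\|_s\le CZ_m(s)\|S-S_*\|_s$.

**B2.** $\|(A-L^m)v\|_q\le CZ_m(q)\|v\|_q$.

**B3.** $\|(A(S,S')-A(\tilde S,\tilde S'))v\|_0\le C_m\big(\|S-\tilde S\|_q+\|S'-\tilde S'\|_q\big)\|v\|_1$.

Write each function as $v=ue+w$, with $u=\sigma(v)$. In §§4 and 6 we use on $\mathbb B^s$ and $\mathbb B^q$ the equivalent norms $\max\{|u|,\|w\|_s\}$ and $\max\{|u|,\|w\|_q\}$, without changing notation.

Put $\Delta=\delta^m$. By Propositions 3.3 and 4.1, we can fix $m$ so large that $\vartheta^m\le\frac12$ and the following two estimates hold. If $T(S_*+v)-S_*=u'e+w'$, then
$$|u'-\Delta u|\le\vartheta^m\|v\|_s,\qquad\|w'\|_s\le\vartheta^m\|v\|_s.\tag{4.2}$$
If $Av=u'e+w'$, then
$$|u'-\Delta u|\le\tfrac18\Delta\|v\|_q,\qquad\|w'\|_q\le\tfrac18\Delta\|v\|_q.\tag{4.3}$$
Let $\mathcal U=\{\|S-S_*\|_s<\varepsilon\}$, with $\varepsilon$ so small that Proposition 4.1 applies on $\overline{\mathcal U}$ to $R,R^2,\dots,R^m$.

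### 4.2. Tangent functionals

Consider a finite or infinite sequence of operators $A_j=A(X_j,X_j')$, with $X_j,X_j'\in\overline{\mathcal U}$. Put
$$A^{(n)}=A_{n-1}\cdots A_0,\qquad a_n=\sigma(A^{(n)}e),\qquad\theta_n=a_n^{-1}\,\sigma\circ A^{(n)}.$$

**Lemma 4.2.**

1. *We have $\|A^{(n)}e\|_q=a_n$ and $a_{n+1}=\Delta a_n(1+\eta_n)$, where*
$$|\eta_n|\le\min\Big\{\tfrac18,\ C_m\big(\|X_n-S_*\|_s+\|X_n'-S_*\|_s\big)^\zeta\Big\}.$$
2. *For every $v\in\mathbb B^q$,*
$$|\theta_n(v)|\le2\|v\|_q,\qquad|\theta_{n+1}(v)-\theta_n(v)|\le7^{-n-1}\|v\|_q,$$
$$\|A^{(n)}v-\theta_n(v)A^{(n)}e\|_q\le(\Delta/8)^n\|v\|_q.$$
3. *For fixed $n$, the number $a_n$ and the functional $\theta_n\in(\mathbb B^q)^*$ depend continuously on the $X_j$ and $X_j'$, these being measured in the $C^q$ norm.*

*Proof.* Let $\mathcal C=\{\|w\|_q\le|u|\}$. By (4.3), each $A_j$ maps $\mathcal C$ into itself and multiplies $u$ there by a factor between $\frac78\Delta$ and $\frac98\Delta$. Also, if $A_jv\notin\mathcal C$, then $\|A_jv\|_q\le\frac18\Delta\|v\|_q$. Since $e\in\mathcal C$, part (1) follows from this, **B3** and (4.1).

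Put $v'=v-\theta_n(v)e$, so that $\sigma(A^{(n)}v')=0$. None of the vectors $A^{(j)}v'$, $j\le n$, can be a nonzero element of $\mathcal C$. For $j=0$ this gives $|\theta_n(v)|\le2\|v\|_q$ and $\|v'\|_q\le\|v\|_q$. For the other values of $j$ it gives $\|A^{(n)}v'\|_q\le(\Delta/8)^n\|v\|_q$. One more use of (4.3) yields
$$|\theta_{n+1}(v)-\theta_n(v)|=\frac{|\sigma(A^{(n+1)}v')|}{a_{n+1}}\le\frac{(\Delta/8)^{n+1}}{(7\Delta/8)^{n+1}}\|v\|_q.$$

For (3), telescoping and **B3** show that $A^{(n)}$ varies continuously as an operator from $\mathbb B^q$ to $\mathbb B^0$. It remains bounded on $\mathbb B^q$, so (4.1) applies. $\square$

### 4.3. Proof of Theorem 2.4

Write $T^nS-S_*=u_ne+w_n$. By (4.2), an orbit can leave $\overline{\mathcal U}$ only through the condition $|u_n|>\varepsilon$. Moreover, if $|u_n|\ge\|w_n\|_s$, then the same inequality holds at the next step, while $u_n$ keeps its sign and at least doubles.

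An orbit that remains in $\overline{\mathcal U}$ forever thus satisfies $|u_n|\le\|w_n\|_s$ for all $n$. By (4.2), it then contracts by the factor $\vartheta^m$ at each step. The intermediate iterates of $R$ are controlled by Proposition 4.1, so this gives the estimate in (1). Let $W$ be the set of $S\in\mathcal U$ whose $T$-orbit remains in $\overline{\mathcal U}$. Then (2) holds by definition, and it remains to show that $W$ is a $C^1$ graph.

*Existence.* Fix $w\in\ker\sigma$ with $\|w\|_s<\varepsilon$. Let $\Omega^\pm$ be the set of $u\in[-\varepsilon,\varepsilon]$ for which the orbit of $S_*+ue+w$ first leaves $\overline{\mathcal U}$ with $\pm u_n>\varepsilon$. These sets are disjoint, and $\pm\varepsilon\in\Omega^\pm$.

They are also relatively open. Indeed, $T$ is Lipschitz in the $C^q$ norm, so each $u_n$ is continuous in $u$. If $|u_j|=\varepsilon$ at some time before the exit, then the exit occurs at time $j+1$ with the same sign. Nearby orbits then leave on that side at time $j$ or $j+1$. By connectedness, some $u$ belongs to neither set, and $S_*+ue+w\in W$.

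*Uniqueness and smoothness.* For $S,S'\in W$, apply Lemma 4.2 to $A_j=A(T^jS,T^jS')$, and put $\theta_{S,S'}=\lim\theta_n$. The convergence is uniform. Hence $\theta_{S,S'}\in(\mathbb B^q)^*$ depends continuously on $(S,S')$ in the $C^q$ norm.

The vectors $A^{(n)}(S-S')=T^nS-T^nS'$ are bounded, whereas $a_n\to\infty$. Therefore
$$\theta_{S,S'}(S-S')=0,\qquad\theta_{S,S'}(e)=1.$$
It follows that each $w$ determines a single value $u=\varphi(w)$, and that
$$\varphi(w)-\varphi(w')=-\theta_{S,S'}(w-w').$$
This identity shows first that $\varphi$ is Lipschitz. By the continuity of $\theta_{S,S'}$, it then shows that $\varphi$ is $C^1$. The tangent space to $W$ at $S$ is the kernel of $\theta_S:=\theta_{S,S}$. Since $\theta_{S_*}=\sigma$, we have $D\varphi(0)=0$. $\square$

## 5. The renormalization operator is robust

In this section we prove Proposition 4.1. Fix $m$, and write $v=S-S_*$ and $s=k+\alpha$. Note that $k\ge3$.

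### 5.1. Stationary configurations

Iterating (2.1) shows that $R_0^mS(p)$, for $p=(x,y)$, is a critical value of
$$\mathcal A(p,X)=c^m\sum_{j=0}^{2^m-1}S(x_j,x_{j+1}),\qquad x_0=\lambda^mx,\quad x_{2^m}=\lambda^my,$$
with respect to $X=(x_1,\dots,x_{2^m-1})$. For $S_*$, the pairs $(x_j,x_{j+1})$ at the critical point $X_*(p)$ are the points $g_\omega(p)$, $|\omega|=m$. The Hessian there is nondegenerate, because the variables can be eliminated in $m$ nondegenerate steps.

The critical point equation for $S$ has the form
$$\Phi_*(p,X)+\Phi_v(p,X)=0,$$
where $\Phi_*$ is analytic and $\Phi_v$ is linear in $Dv$. The implicit function theorem gives a solution $X_S$ that is bounded in $C^{s-1}$ on a neighborhood of $Q$. Inverting $\Phi_*$ in the variable $X$, we can write
$$X_S=Y\big(p,-\Phi_v(p,X_S)\big),$$
with $Y$ analytic and $Y(p,0)=X_*(p)$. Hence $\|X_S-X_*\|_{s-1}\le C_m\|v\|_s$. The equation also gives $\|X_S-X_{S'}\|_0\le C_m\|S-S'\|_1$.

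By stationarity, $DR_0^mS=\partial_p\mathcal A(p,X_S)$. So $R_0^mS$ is bounded in $C^s$, and it is $C^1$-close to $S_*$. Stationarity also shows that the derivative of $R_0^m$ in a direction $\psi$ is $c^m\sum\psi(x_j,x_{j+1})$. In particular, the normalizing change $\gamma(S)$ is a Lipschitz function of $S$ in the $C^0$ norm.

Let $G_{\omega,S}$ be the maps $p\mapsto(x_j,x_{j+1})$, precomposed with the normalizing Möbius map $f\times f$. We have shown that
$$TS=\gamma_0+\gamma_1c^m\sum_\omega S\circ G_{\omega,S},$$
and that
$$\begin{aligned}\|G_{\omega,S}-g_\omega\|_{s-1}+|\gamma(S)-\mathrm{id}|&\le C_m\|v\|_s,\\ \|G_{\omega,S}-G_{\omega,S'}\|_0+|\gamma(S)-\gamma(S')|&\le C_m\|S-S'\|_1.\end{aligned}\tag{5.1}$$
The pointwise directional derivative of $T$ is
$$DT(S)\psi=\Pi_S\Big(\gamma_1c^m\sum_\omega\psi\circ G_{\omega,S}\Big),\tag{5.2}$$
where $\Pi_S$ is the projection onto $\ker\ell$ along $V(TS)$. The right-hand side defines an operator bounded by $C_m$ on $\mathbb B^0$. We set
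$$A(S,S')=\int_0^1DT\big(S'+t(S-S')\big)\,dt,$$
with the integral taken pointwise. Then $TS-TS'=A(S-S')$. It suffices to prove the bounds on $A$ for the operators $DT(S)$.

### 5.2. The third derivative

The maps $G_{\omega,S}$ have one derivative fewer than $S$, so the chain rule alone cannot give **B1**. We use instead the following identity, which is a case of the classical "$2n+1$ rule" for stationary values.

**Lemma 5.1.** *Let $\xi(p)=(p,X_S(p))$. Then $D^3(R_0^mS)=\xi^*D^3\mathcal A$.*

*Proof.* Differentiating $\partial_X\mathcal A\circ\xi=0$ shows that $D^2\mathcal A(D\xi\,h,\,h')=0$ whenever $h'$ is a vector in the $X$-directions. Consequently $D^2(R_0^mS)=\xi^*D^2\mathcal A$. Differentiate once more. The terms containing $D^2\xi$ vanish, because $D^2\xi$ takes values in the $X$-directions. $\square$

Composing with $f\times f$ and subtracting the same identity for $S_*$, we get
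$$D^3(TS-S_*)=\gamma_1c^m\sum_\omega G_{\omega,S}^*D^3v+E,\qquad\|E\|_{s-2}\le C_m\|v\|_s.$$
To see the bound on $E$, note that it has two parts. The first is
$$\gamma_1c^m\sum G_{\omega,S}^*D^3S_*-c^m\sum g_\omega^*D^3S_*,$$
which involves only first derivatives of the $G_{\omega,S}$. The second consists of terms containing $f''$ or $f'''$ and at most two derivatives of $R_0^mS$. Both are bounded by (5.1).

Now take $k-3$ further derivatives. The leading term is $\gamma_1c^m\sum G_{\omega,S}^*D^kv$. Apart from $D^{k-3}E$, the other terms involve at most $k-1$ derivatives of $v$ and at most $k-2$ derivatives of $G_{\omega,S}$. All of them, and $D^{k-3}E$, have Lipschitz constant at most $C_m\|v\|_s$. By Lemma 3.2, when $\eta$ and $\|v\|_s$ are small,
$$[D^k(TS-S_*)]_{\alpha,\eta}\le CZ_m(s)\|v\|_s.\tag{5.3}$$
Together with (3.1) and $\|TS-S_*\|_0\le C_m\|v\|_0$, this gives $\|TS-S_*\|_s\le C_m\|v\|_s$.

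### 5.3. Checking properties B1, B2 and B3

Put $\iota=\min\{s-1,3\}-q>0$, and let $\psi\in\mathbb B^q$. We have
$$D^2(\psi\circ G)=G^*D^2\psi+(D\psi\circ G)\,D^2G.$$
For $G=G_{\omega,S}$, the last term is Hölder with exponent $q-2+\iota$. So is the second derivative of the correction in $V(TS)$ that appears in (5.2). In both cases the Hölder norm is at most $C_m\|\psi\|_q$. These terms therefore contribute at most $C_m\eta^\iota\|\psi\|_q$ to the local seminorm. By Lemma 3.2, when $\eta$ and $\|v\|_s$ are small,
$$[D^2(DT(S)\psi)]_{q-2,\eta}\le CZ_m(q)\|\psi\|_q.\tag{5.4}$$
By (3.1), the operator $DT(S)$ is bounded on $\mathbb B^q$. Hence $T$ is Lipschitz in the $C^q$ norm.

As an operator on $\mathbb B^0$, the projection $\Pi_S$ is a Lipschitz function of $TS\in\mathbb B^1$. Property **B3** now follows from (5.2) and the second line of (5.1). In particular,
$$\|(DT(S)-L^m)\psi\|_0\le C_m\|v\|_s\|\psi\|_q,\qquad\|TS-S_*-L^mv\|_0\le C_m\|v\|_s^2.$$

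Apply (3.1) to each of these two differences. Their local seminorms are bounded by (5.4), (5.3) and (3.2). Fix $\eta$ first, and then shrink the ball until the terms containing $C(\eta)$ are absorbed. This proves **B2** and **B1**. $\square$

## 6. One-parameter families and rigidity

### 6.1. Proof of Theorem 2.5

As long as $T^jS_t$ remains in $\overline{\mathcal U}$, apply Lemma 4.2 to $A_j=A(T^jS_t,T^jS_0)$. Denote the resulting objects by $a_j(t)$, $\eta_j(t)$ and $\theta_j^t$. Then
$$\sigma(T^jS_t-T^jS_0)=a_j(t)\,\theta_j^t(S_t-S_0)=O(|t|\,a_j(t)).\tag{6.1}$$
With (4.2), this gives by induction
$$\|T^jS_t-S_*\|_s\le2^{-j}\|S_0-S_*\|_s+C|t|\,a_j(t).$$
The numbers $a_j(t)$ grow geometrically. By Lemma 4.2(1), the sum $\sum|\eta_j(t)|$ is therefore bounded as long as $|t|a_j(t)\le1$, and so $a_j(t)\le C\Delta^j$.

Hence there is $\tau_0>0$ with the following property. If $|t|\le\tau_0\Delta^{-n}$, then the orbit stays in $\mathcal U$ up to time $n$, and for $j\le n$
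$$\|T^jS_t-S_*\|_s\le C(2^{-j}+|t|\Delta^j),\qquad|\eta_j(t)|\le C(2^{-j}+|t|\Delta^j)^\zeta.\tag{6.2}$$
Put
$$\Gamma=\theta_{S_0}(\dot S_0)\prod_{j\ge0}(1+\eta_j(0)).$$
Transversality means that $\Gamma\ne0$. Decrease $\tau_0$ so that $U(\Gamma\tau)\in\mathcal U$ for $|\tau|\le\tau_0$.

Let $\tau_n\to\tau$ in $[-\tau_0,\tau_0]$, and put $t_n=\tau_n\Delta^{-n}$. For a fixed $J$, compare $Y=T^{n-J}S_{t_n}$ with $Y'=U(\Gamma\tau\Delta^{-J})$. By (6.1), (6.2) and Lemma 4.2(2), (3),
$$\limsup_n\|Y-Y'\|_q\le C\Delta^{-J},\qquad\limsup_n|\sigma(Y-Y')|\le C\Delta^{-J(1+\zeta)}.$$

Now apply Lemma 4.2 to the $J$ operators $A(T^iY,T^iY')$, $0\le i<J$. By (6.2), we have $a_J\le C\Delta^J$. If we let $n\to\infty$ and then $J\to\infty$, the points $T^iY$ and $T^iY'$ tend to $S_*$ for each fixed $i$. Parts (2) and (3) of the lemma then show that $\theta_J\to\sigma$ in norm. Part (2) also gives
$$\|T^nS_{t_n}-U(\Gamma\tau)\|_q\le C\Delta^J|\theta_J(Y-Y')|+(\Delta/8)^J\|Y-Y'\|_q.$$
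Both terms on the right tend to zero in this double limit.

We have proved uniform convergence in $\mathbb B^q$ for the iterates of $T$. For $0\le i<m$, replace $\tau$ by $\delta^{-i}\tau$ and apply $R^i$, which is Lipschitz in $\mathbb B^q$. This gives convergence for all iterates of $R$. The sequence is bounded in $\mathbb B^s$, so interpolation gives convergence in $\mathbb B^{s'}$ for every $s'<s$. $\square$

### 6.2. Proof of Theorem 2.6

As in the analytic case [GJM], we compare the rate of convergence with the eccentricity of the pieces. We have $\kappa(5)\le2|c|\rho^5<0.197$, so the rate $\vartheta=0.2$ is allowed in Theorem 2.4. Moreover,
$$\chi:=\rho^2|c|\,\vartheta<0.98.$$

Let $G_{i,j}$, $i=0,1$, be the maps of §5.1 for $m=1$ and the function $R^jS$. By (5.1), $\|G_{i,j}-g_i\|_2\le C\vartheta^j\|S-S_*\|_s$. If $\mathcal U$ is small, these maps are uniform contractions of the Kobayashi metric on each rectangle of $Q$.

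An infinite address $\omega$ therefore determines points $p_j\in K$ and $p_j^S\in Q$ with
$$p_j=g_{\omega_{j+1}}(p_{j+1}),\qquad p_j^S=G_{\omega_{j+1},j}(p^S_{j+1}),\qquad|p_j^S-p_j|\le C\vartheta^j.$$
Let $K_S$ be the set of all points $p_0^S$. By stationarity,
$$F_{R^jS}\circ G_{0,j}=G_{1,j},\qquad F_{R^jS}\circ G_{1,j}=G_{0,j}\circ F_{R^{j+1}S}.$$
Thus $F_S$ acts on addresses as the adding machine, and the conjugacy is $p_0\mapsto p_0^S$.

Take a second address, with points $\tilde p_j$ and $\tilde p_j^S$, that agrees with the first in exactly its first $n+1$ letters. Put $d_j=\tilde p_j-p_j$ and $d_j^S=\tilde p_j^S-p_j^S$. One coordinate of $d_n$ is $\lambda$ times the difference between a point of $I_0$ and a point of $I_1$. Hence $|d_n|\ge1/20$.

For $j<n$, write $d_j=M_jd_{j+1}$ and $d_j^S=M_j^Sd_{j+1}^S$. Here $M_j$ and $M_j^S$ are the averages of $Dg_{\omega_{j+1}}$ and $DG_{\omega_{j+1},j}$ over the corresponding segments. By Lemma 2.3 these matrices are uniformly invertible, and
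$$\|M_j-Dg_{\omega_{j+1}}(p_{j+1})\|\le C\rho^{n-j},\qquad\|M_j^S-M_j\|\le C\vartheta^j.$$
These errors are summable. By the discrete Gronwall inequality, the products $P_j=M_0\cdots M_{j-1}$ and $P_j^S=M_0^S\cdots M_{j-1}^S$ satisfy the bounds (2.2). Therefore $E_j=P_j^SP_j^{-1}$ satisfies
$$\|E_{j+1}-E_j\|=\big\|P_j^S(M_j^SM_j^{-1}-I)P_j^{-1}\big\|\le C\chi^j.$$
We also have $|d_0|\ge C^{-1}(\rho|c|)^{-n}$ and $|d_n^S-d_n|\le C\vartheta^n$. It follows that
$$|d_0^S-E_nd_0|\le C\chi^n|d_0|.\tag{6.3}$$

When the two addresses coincide, the matrices $E_j$ are defined for all $j$. They converge at rate $\chi^j$ to an invertible matrix $E(p_0)$. For distinct addresses, $E_j$ differs by at most $C^j\rho^{n-j}$ from the matrix obtained using either address alone.

Take $j$ to be a small fixed fraction of $n$. Then, for some $\chi_1\in(\chi,1)$, the matrix $E_n$ is within $C\chi_1^n$ of both $E(p_0)$ and $E(\tilde p_0)$. Since $\chi_1^n\le C|d_0|^\beta$ for some $\beta>0$, inequality (6.3) gives
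$$\|E(\tilde p_0)-E(p_0)\|\le C|d_0|^\beta,\qquad|d_0^S-E(p_0)d_0|\le C|d_0|^{1+\beta}.$$
By Whitney's theorem, the conjugacy has a $C^{1+\beta}$ extension. Its derivative is invertible on $K$. It is also injective on $K$, because $d_n^S\ne0$ and the $M_j^S$ are invertible. It is therefore a diffeomorphism near $K$. $\square$

## 7. Below the threshold

### 7.1. Proof of Theorem 2.7(1)

Let $s=r+1$, so that $3<s<s_*$, and suppose that the constant $C$ exists. For a smooth $v\in\ker\sigma$, the functions $S_t=S_*+tv+\varphi(tv)e$ are smooth and belong to $W$. Since $\varphi(tv)=o(t)$, we have $(R^nS_t-S_*)/t\to L^nv$ uniformly as $t\to0$. By lower semicontinuity of the Hölder norm, $\|L^nv\|_s\le C\|v\|_s$. Smoothing an arbitrary $v\in\mathbb B^s$, we deduce that
$$\|L^nv-\delta^n\sigma(v)e\|_s\le C\|v\|_s\qquad\text{for all }n.\tag{7.1}$$

Fix $n$. Choose $p\in\operatorname{int}Q$ and a unit vector $h$ such that
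$$|c|^n\sum_{|\omega|=n}|Dg_\omega(p)h|^s\ge C^{-1}Z_n(s).$$
Let $\mathcal F$ be the finite set consisting of the points $g_\omega(p)$ and their reflections in the diagonal. Let $\psi$ be a smooth cutoff function equal to $1$ near zero, and put
$$v_\varepsilon(p')=\sum_{p''\in\mathcal F}\psi\big(|p'-p''|/\varepsilon\big)\,|p'-p''|^s.$$
For small $\varepsilon$ the summands have disjoint supports. Thus $\|v_\varepsilon\|_s\le C$, with $C$ independent of $n$, and $\|v_\varepsilon\|_3\to0$ as $\varepsilon\to0$. Moreover, as $t\to0$,
$$L_0^nv_\varepsilon(p+th)=c^n|t|^s\Big(\sum_\omega|Dg_\omega(p)h|^s+o(1)\Big).$$
By Taylor's formula, $\|L_0^nv_\varepsilon\|_s\ge C^{-1}Z_n(s)$.

As $\varepsilon\to0$, both $\sigma(v_\varepsilon)$ and $L^nv_\varepsilon-L_0^nv_\varepsilon\in V$ tend to zero. Hence (7.1) implies that $Z_n(s)$ is bounded in $n$. This contradicts $\kappa(s)>1$. $\square$

### 7.2. Proof of Theorem 2.7(2)

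The one-dimensional counterpart of this construction is in [CMMT]. The interval $J=[0.57,0.59]$ contains $a$ in its interior and lies between $I_0$ and $I_1$. Choose a smooth function $\psi$ supported in $J$, with $\psi(a)=\psi'(a)=0$ and $\psi''(a)\ne0$. Put
$$\Psi_n(x,y)=c^{-n}\big[\psi(\lambda^{-n}x)+\psi(\lambda^{-n}y)\big],\qquad S_{\mathbf b}=S_*+\sum_{n\ge1}b_n\Psi_n.$$
We have $\|\Psi_n\|_{r+1}\le C(\mu/|\lambda|^r)^n$. This is summable because $r<r_0$.

For $n\ge1$, the intervals $\lambda^nJ$ lie in $(-0.15,0.04)$ and so are disjoint from $I_1$. The perturbation therefore does not change the critical point $z_*$ in (2.1). Hence
$$R_0S_{\mathbf b}=S_*+\sum_{n\ge1}b_n\Psi_{n-1}.$$
The function $\Psi_0$ vanishes on $Q$, and every $\Psi_n$ vanishes at the five points that define $\ell$. So no normalization is needed, and $R$ acts on $\mathbf b$ as the shift.

It remains to compute the traces. The holomorphic map $t\mapsto z_*(t,1-t)$ sends $\mathbb D$ into itself and equals $1$ at $t=0$ and at $t=1$. By the Schwarz lemma with two zeros, $z_*(\frac12,\frac12)$ is within Poincaré distance $\operatorname{artanh}(0.3125^2)<0.1$ of $1$. The distance from $\frac12$ to $a$ is less than $0.06$. Hence $z_*(a,a)\in I_1$, and
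$$p=(\lambda a,\,z_*(a,a))\in Q.$$

The point $p$ and its reflection in the diagonal form an orbit of period two for $F_{S_*}$. All the $\Psi_n$ have zero gradient at these two points, so the orbit persists for $S=S_{\mathbf b}$. Its trace is
$$\frac{4\,\partial_1^2S(p)\,\partial_2^2S(p)}{(\partial_1\partial_2S(p))^2}-2.$$
Of the three second derivatives, only $\partial_1^2S(p)$ is perturbed, and it changes by $b_1c^{-1}\lambda^{-2}\psi''(a)$. We have $\partial_2^2S_*(p)\ne0$, because $z_*(a,a)$ is a nondegenerate critical point. The trace is therefore $c_0+c_1b_1$, with $c_1\ne0$.

Applying this to $R^{n-1}S_{\mathbf b}$ gives an orbit of period $2^n$ for $F_{S_{\mathbf b}}$, with trace $c_0+c_1b_n$. $\square$

**Remark 7.1.** The orbit of $p$ has the multipliers of the hyperbolic fixed point of Theorem 2.2, so it persists under small $C^2$ perturbations of $S_*$. By Theorem 2.4, if $r>r_*$ and $S\in W$ is close to $S_*$, the traces of the corresponding orbits of period $2^n$ converge exponentially to the universal number $c_0$.

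## 8. A short list of symbols

| Symbol | Meaning |
|---|---|
| $S_*$, $\lambda$, $\mu$, $c$ | Fixed point, its two scaling factors, and $1/(\lambda\mu)$ |
| $g_\omega$, $K$, $\rho$ | Presentation maps, their limit set, and the contraction bound $0.2721$ |
| $Q$, $\mathbb B^s$ | Domain, and symmetric $C^s$ functions on it ($s=r+1$) |
| $R_0$, $R$, $T$ | Doubling, normalized doubling, and $R^m$ |
| $L_0$, $L$ | Formal derivatives of $R_0$ and $R$ at $S_*$ |
| $\delta$, $e$, $\sigma$, $\Delta$ | Unstable eigenvalue, eigenvector, stable functional, and $\delta^m$ |
| $Z_n$, $\kappa$, $r_*$ | Sums over pieces, their growth rate, and the threshold |
| $W$, $\theta_S$ | Local stable manifold and its tangent functional at $S$ |
| $U$ | Universal family |
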